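\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\def\be#1\ee{\begin{equation}#1\end{equation}}

\begin{document}

\title{Maximal real and complex determinant dimension witness in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The smallest null test of the dimension $d$ of a quantum system is a determinant $W_k$ of probabilities for $k+1$ preparations and $k$ binary measurements. Its sensitivity is set by the largest value of the determinant one size smaller. Beyond the qubit and the classical range, this maximum has been studied only numerically, for $d\le6$ and $k\le9$. We bound it in closed form for all $d$ and $k$. At the size relevant for the complex null test, $k=d^2-1$, and when $d$ is the order of a Hadamard matrix, the bound is attained if and only if a symmetric informationally complete set of states exists. Such a set gives more than a quarter of the bound in any dimension. With no existence hypothesis, the maximum is $[(1+o(1))\sqrt d/2]^k$ in both real and complex spaces whenever $k/d\to\infty$ and $W_k$ is not identically zero. We also prove the two numerical optima that govern the qutrit tests.
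\end{abstract}

\maketitle

\section{Introduction}

A quantum processor is designed on the premise that each register has a fixed number $d$ of levels. The premise should be tested, preferably without a model of the control operations. Dimension witnesses do this from prepare-and-measure statistics alone \cite{gallego}. When the suspected contribution of other levels is small, the natural tool is a null witness, which vanishes identically in dimension $d$.

Bowles, Quintino, and Brunner built such a witness from a determinant with $2k$ preparations and $k$ binary measurements \cite{bowles}. Batle and Bednorz reduced the number of preparations to the minimum $k+1$ \cite{bb}, and their test has been run on quantum computers \cite{cross}. They observed that the response of the test to a faulty setting is a minor, so the best settings maximize the next smaller determinant. They solved this problem for a qubit, searched numerically for $d\le6$ and $k\le9$, and left higher dimensions open.

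Two related problems have been studied. For one measurement with $k+1$ outcomes, the same authors proved a bound on the determinant that is saturated by equiangular tight frames \cite{single}. It relies on the effects summing to the identity and does not apply to separate binary measurements. The choice of $d^2-1$ binary measurements of maximal volume also occurs in tomography. It has an exact solution when $d$ is a power of two \cite{bh} and has been treated numerically in other small dimensions \cite{rohling,ibr}.

Here we treat the binary witness in all dimensions. We first strengthen the minimality theorem of Ref.~\cite{bb}, showing that the determinant is essentially the only polynomial null witness with the fewest experiments. We then give a universal bound on its value and show that the bound is sharp: exactly, up to a constant, or asymptotically, depending on $d$ and $k$. The bound also turns the size of the determinant into a dimension certificate that tolerates shared randomness.

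\section{Dimension certificate}

Preparations are density matrices $\hat X_j$ and binary measurements are effects $0\le\hat Y_i\le\hat1$, acting on $\mathbb R^d$ or $\mathbb C^d$ with $d\ge2$. The outcome $1$ has probability $p_{ij}=\Tr\hat Y_i\hat X_j$. The self-adjoint matrices form a real space of dimension
\be
D=d(d+1)/2\ \ \text{(real)},\qquad D=d^2\ \ \text{(complex)}.
\ee
We write $\hat Y^0=\hat Y-\hat1\Tr\hat Y/d$ for the traceless part. The Hilbert--Schmidt and trace norms are $\|\cdot\|_2$ and $\|\cdot\|_1$.

For $k$ measurements and $k+1$ preparations, the witness $W_k$ of Ref.~\cite{bb} is the determinant of the matrix $p$ completed by a row of ones. Equivalently,
\be
W_k=\det\,(p_{ij}-p_{i,k+1})_{i,j\le k}.\label{wk}
\ee
It vanishes for $k\ge D$, and the minimal null test is $W_D=0$.

One might hope to save experiments by using more settings and measuring only some of the pairs. This is impossible. The argument below is the degree count familiar from low-rank matrix completion \cite{ktt}.

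{\bf Proposition.} Let a nonzero real polynomial $f$ in the probabilities $p_{ij}$, $(i,j)\in\Omega$, vanish for all states and effects of dimension $d$. Then $|\Omega|\ge D(D+1)$. If equality holds, $\Omega$ consists of all pairs formed by $D$ measurements and $D+1$ preparations, and $W_D$ divides $f$.

{\it Proof.} Effects and states contain open sets of self-adjoint and of trace-one self-adjoint matrices, respectively. Hence $f=0$ is a polynomial identity and holds without positivity. Let $\Omega'\subseteq\Omega$ be a minimal set carrying a nonzero null polynomial.

Suppose that a measurement of $\Omega'$ occurs in at most $D$ pairs. For generic states its probabilities take arbitrary values as $\hat Y_i$ varies, while the other probabilities stay fixed. Expanding the polynomial in these probabilities, we find that each coefficient is a null polynomial on a smaller set, a contradiction. The same reasoning excludes a preparation occurring in at most $D-1$ pairs, because $D-1$ generic operators $\hat Y_i^0$ are independent. So $\Omega'$ involves at least $D+1$ preparations, each in at least $D$ pairs, and equality forces the full grid.

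On that grid, the matrix in (\ref{wk}) has entries $\Tr\hat Y_i^0(\hat X_j-\hat X_{D+1})$. It is an arbitrary product of a $D\times(D-1)$ and a $(D-1)\times D$ matrix, and the remaining variables $p_{i,D+1}$ are set freely by $\Tr\hat Y_i$. The identity extends to complex parameters, so $f$ vanishes on the complex hypersurface $W_D=0$. The determinant is irreducible and therefore divides $f$. $\square$

What remains to be optimized is the choice of states and measurements.

\section{Largest value of the witness}

Let $M_k(d)$ be the maximum of $|W_k|$ over states and effects of dimension $d$. For $k<d$ this is the classical maximal determinant problem \cite{bb}, so the quantum range is $d\le k\le D-1$. Define $\kappa=\lfloor d^2/4\rfloor/d$ and
\be
B_k(d)=\sqrt{k+1}\left[\frac{k+1}{k}\,\kappa\left(1-\frac1d\right)\right]^{k/2}.
\ee
A symmetric informationally complete set (SIC) consists of $d^2$ pure states in $\mathbb C^d$ with $\Tr\hat X_j\hat X_l=1/(d+1)$ for $j\ne l$ \cite{renes}. A Hadamard order is the size of a square $\pm1$ matrix with orthogonal rows.

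{\bf Main theorem.}

(a) For all $d$ and $k$, real or complex, $|W_k|\le B_k(d)$. This remains true if the devices share randomness.

(b) In the complex case, if $d$ is a Hadamard order, then
\be
M_{d^2-1}(d)=B_{d^2-1}(d)=d\left[\frac{d^2}{4(d+1)}\right]^{(d^2-1)/2}\label{exact}
\ee
if and only if a SIC exists in dimension $d$. The optimal preparations are then exactly the SICs. In any dimension in which a SIC exists,
\be
\tfrac14B_{d^2-1}(d)<M_{d^2-1}(d)\le B_{d^2-1}(d).\label{quarter}
\ee

(c) In both the real and the complex case, uniformly for $d\le k\le D-1$,
\be
e^{-d/(2ek)}-O(d^{-0.3})\le\frac{2M_k(d)^{1/k}}{\sqrt d}\le1+O\!\left(\frac{\ln d}{d}\right).\label{asym}
\ee
In particular $M_k(d)^{1/k}\sim\sqrt d/2$ when $k/d\to\infty$.

(d) For a real and a complex qutrit, respectively,
\be
M_5(3)=\frac{2^5(25+34\sqrt{10})}{3^45^3},\qquad M_8(3)=\frac{5^5}{2^83^4}.\label{qutrit}
\ee

{\it Proof.} Put $n=k+1$. Let $O$ be an $n\times k$ real matrix whose columns are orthonormal and orthogonal to $\mathbf1=(1,\dots,1)^T$, and let $C=pO$. Multiplying the completed matrix by the orthogonal matrix $(O,\mathbf1/\sqrt n)$ makes it block triangular, so
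\be
|W_k|=\sqrt n\,|\det C|.\label{wc}
\ee
Fix an orthonormal basis of the traceless self-adjoint matrices. Let the rows of $U$ be the coordinates of the $\hat Y_i^0$, and let the rows of $V$ be those of the traceless operators $\sum_jO_{jl}\hat X_j$. Then $C=UV^T$.

The function $\|\hat Y^0\|_2^2$ is convex in $\hat Y$, so it is largest at a projection. For rank $r$ it equals $r(d-r)/d\le\kappa$. With $\bar X=\sum_j\hat X_j/n$ we therefore have
\begin{align}
\|U\|_2^2&\le k\kappa,\nonumber\\
\|V\|_2^2&=\sum_j\Tr\hat X_j^2-n\Tr\bar X^2\le n(1-1/d).\label{uv}
\end{align}
Since $\|UV^T\|_1\le\|U\|_2\|V\|_2$,
\be
\|C\|_1\le\sqrt{kn\kappa(1-1/d)}.\label{trace}
\ee
Shared randomness replaces $C$ by an average of such matrices, which preserves (\ref{trace}). The arithmetic--geometric mean inequality for singular values gives $|\det C|\le(\|C\|_1/k)^k$, and (a) follows.

For $k=D-1$ the matrices $U$ and $V$ are square. As noted in Ref.~\cite{bb}, the problem then factorizes, $|W_k|=\mathcal V_X\mathcal V_Y$, and by (\ref{uv})
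\begin{align}
\mathcal V_X&=\sqrt n\,|\det V|\le\sqrt n\,[n(1-1/d)/k]^{k/2},\label{vx}\\
\mathcal V_Y&=|\det U|\le\kappa^{k/2}.\label{vy}
\end{align}
Equality in (\ref{vx}) means that the states are pure, $\bar X=\hat1/d$, and $VV^T\propto I$. Equivalently, the Gram matrix of the $\hat X_j^0$ is $(1-1/d)(nI-\mathbf{11}^T)/k$. This says that the states are pure and, for $j\ne l$,
\be
\Tr\hat X_j\hat X_l=\frac1d-\frac{1-1/d}{k}.
\ee
The right side is $1/(d+1)$ in the complex case and $1/(d+2)$ in the real case. Thus (\ref{exact}) requires a SIC, and every SIC saturates (\ref{vx}).

To saturate (\ref{vy}) in a Hadamard order $d$, which is even, we need $d^2-1$ mutually orthogonal traceless observables $\hat A$ with $\hat A^2=\hat1$. We then set $\hat Y=(\hat1+\hat A)/2$. Normalize a Hadamard matrix so that its first row is constant. Its other rows give $d-1$ diagonal observables.

Next, split the edges of the complete graph on $d$ vertices into $d-1$ perfect matchings. For each matching $\{a_t,b_t\}$, $t=1,\dots,d/2$, take the $d$ observables
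\be
\hat A_{s\lambda}=\sum_t\lambda\,e^{4\pi ist/d}|a_t\rangle\langle b_t|+\text{H.c.},\label{match}
\ee
with $s=1,\dots,d/2$ and $\lambda\in\{1,i\}$. They square to $\hat1$, and $\Tr\hat A_{s\lambda}\hat A_{s'\lambda'}=d\,\delta_{ss'}\delta_{\lambda\lambda'}$. Different matchings and the diagonal occupy disjoint matrix entries. We obtain $(d-1)+d(d-1)=d^2-1$ orthogonal observables, which proves (\ref{exact}).

Appendix A gives measurements with $\mathcal V_Y>\kappa^{k/2}/4$ in every complex dimension, which proves (\ref{quarter}). Parts (c) and (d) are proved in Appendices B and C. $\square$

Several ingredients are borrowed. Trace norms were used to bound dimension under shared randomness by de Vicente \cite{devicente}. The estimate (\ref{vx}) and its equality case correspond to the state part of the argument in Ref.~\cite{single}. Matchings with Fourier phases were used for mixed-unitary decompositions in Ref.~\cite{girard}. The values (\ref{qutrit}) and the configurations attaining them come from Ref.~\cite{bb}; what we add is the proof of optimality.

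Exact SICs are known for $d\le15$ and $d=19,24,35,48$, among others \cite{scott}. Hence (\ref{exact}) holds unconditionally for $d=2,4,8,12,24,48$. For example,
\be
M_{15}(4)=4(4/5)^{15/2},\qquad M_{63}(8)=8(4/3)^{63}.
\ee
A proof that SICs exist in all dimensions has recently been announced (see Sec.~7.2 of Ref.~\cite{fi}). We do not rely on it. Granting it, (\ref{exact}) holds in every Hadamard order and (\ref{quarter}) in every dimension.

The measurements above need no complete set of mutually unbiased bases, unlike those of Ref.~\cite{bh}. They give $d^2-1$ mutually unbiased half-dimensional subspaces in every Hadamard order, including the case $d=12$ raised in Ref.~\cite{ibr}.

For odd $d$, equality in (\ref{vy}) is impossible. Up to signs, the $\hat Y_i^0$ would be traceless parts of projections of rank $(d-1)/2$, so $(\hat Y_i^0)^2-\hat Y_i^0/d\propto\hat1$. The squares of an orthogonal basis of traceless matrices with equal norms sum to a multiple of $\hat1$. This forces $\sum_i\hat Y_i^0=0$, which is absurd for a basis.

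The bound is also close at intermediate $k$. For a complex ququart, $B_7(4)\simeq1.649$ and $B_9(4)\simeq1.392$. The numerical values $1.639$ and $1.390$ of Ref.~\cite{bb} are therefore within one percent of the true maxima.

\section{Detection of extra levels}

Consider the null test $W_D$ at a configuration of dimension $d$. A small deviation $\delta p$ produces the signal
\be
W_D\simeq\sum_{ij}G_{ij}\,\delta p_{ij},\qquad G_{ij}=\partial W_D/\partial p_{ij}.
\ee
Up to sign, $G_{ij}$ is the witness $W_{D-1}$ of the settings other than $i$ and $j$. The largest possible response to one suspected pair is thus $M_{D-1}(d)$, which is given by parts (b) and (d). Little more can be gained when all pairs are suspected at once.

{\bf Corollary.} Every configuration of dimension $d$ satisfies
\be
\|G\|_2^2\le\frac{D+1}{D}\left(\frac{D+1}{D-1}\right)^{D-1}\!B_{D-1}^2<e^2B_{D-1}^2.\label{grad}
\ee

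{\it Proof.} By (\ref{wc}), $G=\pm\sqrt{D+1}\,\mathrm{cof}(C)\,O^T$, where $\mathrm{cof}(C)$ is the cofactor matrix. Since $C$ is singular, $\|\mathrm{cof}(C)\|_2$ is the product of its $D-1$ largest singular values. This product is at most $[\|C\|_1/(D-1)]^{D-1}$, and (\ref{trace}) with $k=D$ gives the first inequality. From $\ln(1+x)\le x/\sqrt{1+x}$ we get
\be
(D-1)\ln\frac{D+1}{D-1}\le2\sqrt{\frac{D-1}{D+1}}\le2-\frac2{D+1}.
\ee
Adding $\ln(1+1/D)<2/(D+1)$ gives the second. $\square$

Take a SIC and the measurements constructed above, and add any one further state and measurement. The resulting gradient $\|G\|_2$ is within a factor $e$ of the largest possible in Hadamard orders, and within $4e$ in general.

The corollary also controls the statistical error. With $N$ independent repetitions per pair, the leading-order variance \cite{bb} obeys
\be
N\langle W_D^2\rangle\simeq\sum_{ij}p_{ij}(1-p_{ij})G_{ij}^2\le\frac{e^2}{4}B_{D-1}^2.
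\ee
For a complex qubit the first inequality in (\ref{grad}) gives $625/2916\simeq0.214$, compared with the numerical maximum $1/6$ of Ref.~\cite{bb}.

Finally, the size of a nonzero witness carries information. For independent devices, $W_k\ne0$ shows only that $d^2>k$. Part (a), with $\kappa\le d/4$, gives
\be
d\ge1+\frac{4k}{k+1}\left(\frac{W_k^2}{k+1}\right)^{1/k},\label{graded}
\ee
even with shared randomness. For instance, the value $W_9\simeq10.34$ from Ref.~\cite{bb} certifies $d\ge6$, whereas $W_9\neq0$ certifies only $d\ge4$. By part (c), for optimal settings with $k/d\to\infty$ and $k<D$, the right side of (\ref{graded}) is asymptotic to the true dimension.

\section{Discussion}

The minimal null test now has explicit optimal settings in Hadamard orders, and settings optimal up to a constant in other complex dimensions, provided that a SIC is available. For $d\ll k<D$ the maximum grows at the same rate in real and complex spaces. To leading order, the witness distinguishes them only through the size at which it vanishes.

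Some questions remain open. We have not found the exact value of $M_{d^2-1}$ for $d>3$ outside Hadamard orders. For $d=6$, given a SIC, equality with the bound is equivalent to the open subspace problem of Ref.~\cite{ibr}. When $k/d$ stays bounded, (\ref{asym}) fixes the growth rate only up to a factor of at most $e^{1/(2e)}\simeq1.2$. Also, we have maximized the response of the witness, as in Ref.~\cite{bb}. Maximizing the signal-to-noise ratio for a particular leakage mechanism is a different problem.

\appendix

\section{Measurements in any complex dimension}

Write $d=2^am$ with $m$ odd. If $m=1$, then $d$ is a Hadamard order, so assume $m\ge3$. For $u=(u_1,u_2)\in\mathbb Z_m^2$, the phase-point operators \cite{wootters} on $\mathbb C^m$ are
\be
\hat R_u|x\rangle=e^{4\pi iu_2(u_1-x)/m}\,|2u_1-x\rangle.
\ee
They are Hermitian, and direct multiplication gives
\begin{gather}
\hat R_u^2=\hat1,\quad\Tr\hat R_u=1,\quad\Tr\hat R_u\hat R_v=m\delta_{uv},\nonumber\\
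\hat R_u\hat R_0\hat R_u=\hat R_{2u}.
\end{gather}
In particular $\hat1=\sum_u\hat R_u/m$. Simply omitting $\hat R_0$ from this basis would lose a factor $m$ in volume. We recover it by tilting the other operators.

The last relation shows that $\hat R_u$ anticommutes with $\hat R_{2u}-\hat R_0$, whose operator norm is at most $2$. So for $u\ne0$ and $\epsilon=1/(2m)$,
\be
\hat A_u=\frac{\hat R_u+\epsilon(\hat R_{2u}-\hat R_0)}{\sqrt{1+4\epsilon^2}}
\ee
satisfies $\hat A_u^2\le\hat1$. Let $\hat P$ run over the $4^a$ Pauli strings on $a$ qubits. Take the observables $\hat A_u\otimes\hat1$ with $u\ne0$ and $\hat R_u\otimes\hat P$ with $\hat P\ne\hat1$. There are $k=d^2-1$ of them, and each defines an effect $(\hat1+\hat A)/2$.

Let $T$ be the matrix of coefficients of $\hat1$ and the $\hat A_u$ in the basis $\hat R_u$. The operators $\hat R_u\otimes\hat P$ are orthogonal with squared norm $d$. Hence the identity and our observables span the volume $d^{d^2/2}|\det T|$. Dividing by $\|\hat1\|_2=\sqrt d$ and by $2^k$ gives
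\be
\mathcal V_Y=(d/4)^{k/2}|\det T|\ge\kappa^{k/2}|\det T|.
\ee

Let $\Pi$ be the permutation matrix of $u\mapsto2u$ on the nonzero points, and put $L=m^2-1$. Then
\begin{align}
\det T&=(1+m^{-2})^{-L/2}\det\begin{pmatrix}1/m&\mathbf1^T/m\\-\epsilon\mathbf1&I+\epsilon\Pi\end{pmatrix}\nonumber\\
&=(1+m^{-2})^{-L/2}\,\frac{m+2}{2m+1}\,\det(I+\epsilon\Pi),
\end{align}
where we took the Schur complement and used $(I+\epsilon\Pi)\mathbf1=(1+\epsilon)\mathbf1$. A cycle of $\Pi$ of length $\ell$ contributes $1-(-\epsilon)^\ell$ to the last determinant, and all cycles have $\ell\ge2$. Therefore $\det(I+\epsilon\Pi)\ge(1-\epsilon^2)^{L/2}>7/8$, and
\be
\det T>e^{-1/2}\cdot\tfrac12\cdot\tfrac78>\tfrac14.
\ee

\section{Large dimensions}

The upper bound in (\ref{asym}) follows from part (a), $\kappa\le d/4$, and $k\ge d$. For the lower bound we use three known facts.

(i) If $b$ is a power of $4$, there are $\nu+1$ mutually unbiased bases, with $\nu=b$ in $\mathbb C^b$ \cite{wf} and $\nu=b/2$ in $\mathbb R^b$ \cite{ccks}.

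(ii) For large $x$ there is a prime in $[x-x^{0.525},x]$ \cite{bhp}.

(iii) For each odd prime $q$, the number $2(q+1)$ is a Hadamard order \cite{paley}. With (ii), the largest Hadamard order not exceeding $x\ge1$ is $x-O(x^{0.525})$.

{\bf Lemma 1.} If $k+2\le D$, then $M_{k+1}\ge M_k/2$.

{\it Proof.} Take an optimal configuration; we may assume $W_k\ne0$. For every self-adjoint $\hat X$ there is a unique combination of $\hat X_1,\dots,\hat X_{k+1}$ with the same trace and the same values of all $\Tr\hat Y_i\hat X$. Let $\mathcal R\hat X$ be $\hat X$ minus this combination. The map $\mathcal R$ is a projection with traceless range, and it is nonzero because $k+1<D$. Adding a state $\hat X$ and an effect $\hat Y$ gives, by column operations,
\be
|W_{k+1}|=|W_k|\,|\Tr(\hat Y\,\mathcal R\hat X)|.
\ee
Choose $\hat Z=\mathcal R\hat Z$ with $\|\hat Z\|_1=1$. Apply $\mathcal R$ to its spectral decomposition. The triangle inequality shows that some rank-one eigenprojection $\hat X$ has $\|\mathcal R\hat X\|_1\ge1$. If $\hat Y$ projects onto the positive part of the traceless operator $\mathcal R\hat X$, then $\Tr(\hat Y\,\mathcal R\hat X)\ge1/2$. $\square$

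The next construction places unbiased bases on the lines of a net. Nets were used to construct unbiased bases in Ref.~\cite{wb}, and unbiased bases were applied to determinant witnesses in Ref.~\cite{bowles}.

{\bf Lemma 2.} Let $b\ge4$ be a power of $4$, and let $q\ge b$ be a prime with $qb\le d$. Let $h_1,\dots,h_r\le q$ be Hadamard orders, where $r\le q\nu$, and put $k_0=(b-1)\sum_\alpha h_\alpha$. Then
\be
2^{k_0}M_{k_0}\ge\prod_\alpha(h_\alpha b)^{h_\alpha(b-1)/2}\,b^{-h_\alpha/2}.\label{blocks}
\ee

{\it Proof.} Label $qb$ standard basis vectors by points $(x,y)$, with $x=1,\dots,b$ and $y\in\mathbb Z_q$. For $s,t\in\mathbb Z_q$, the line $L_{st}$ consists of the $b$ points $(x,sx+t)$. Lines of equal slope $s$ are disjoint, and lines of different slopes share at most one point.

In the span of each line choose $\nu$ bases $\{|st\mu c\rangle\}_{c=1}^b$, $\mu=1,\dots,\nu$, unbiased to each other and to the standard basis. Assign a different pair $(s,\mu)$ to each $\alpha$. Let $H$ be a Hadamard matrix of order $h_\alpha$, and let $K$ be one of order $b$ whose first row and column consist of ones. Block $\alpha$ has the observables
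\be
\hat A_{uv}=\sum_{t=1}^{h_\alpha}\sum_{c=1}^bH_{ut}K_{vc}\,|st\mu c\rangle\langle st\mu c|,
\ee
with $1\le u\le h_\alpha$ and $2\le v\le b$. Their eigenvalues lie in $\{0,\pm1\}$, and the effects are $(\hat1+\hat A_{uv})/2$. The states of the block are $|st\mu c\rangle$ with $1\le t\le h_\alpha$ and $2\le c\le b$. The last state, $\hat X_{k_0+1}$, is a standard basis vector.

Since $\sum_cK_{vc}=0$, each $\hat A_{uv}$ has zero diagonal. For the same reason it has zero expectation in the states with the same $s$ and another $\mu$. It connects only points on a common line of slope $s$, so its expectation also vanishes in any state supported on a line of another slope.

The matrix in (\ref{wk}) is therefore block diagonal, with blocks $\frac12H\otimes K'$, where $K'$ is $K$ without its first row and column. From $K^{-1}=K^T/b$ we get $|\det K'|=b^{b/2-1}$, and (\ref{blocks}) follows. $\square$

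Now let $d$ be large and put $\delta=d^{-0.31}$. Choose $b$ as the power of $4$ in $(d^{1/3}/4,d^{1/3}]$. Let $q$ be the largest prime not exceeding $d/b$, and $h$ the largest Hadamard order not exceeding $q$. Both $1/b$ and $q^{-0.475}$ are $O(\delta)$. Hence $qb$, $hb$, and $\ell=h(b-1)$ are all $d[1-O(\delta)]$, and $q\nu\ell=D[1-O(\delta)]$.

If $k\ge q\nu\ell$, use $q\nu$ blocks of order $h$. Otherwise use $\lfloor k/\ell\rfloor$ blocks of order $h$ and one more block. Its order $h'<h$ is the largest Hadamard order with $h'(b-1)\le k-\ell\lfloor k/\ell\rfloor$, and we omit the block if there is no such order.

In the first case $k-k_0=O(\delta D)$, and in the second $k-k_0=O(bq^{0.525})=O(\delta d)$. In both, $0\le k-k_0=O(\delta k)$. Lemma 1 gives $2^kM_k\ge2^{k_0}M_{k_0}$. Lemma 2 and the inequality $h'\ln(h/h')\le h/e$ then give
\begin{align}
\ln(2^kM_k)&\ge\frac{k_0}2\left[\ln(hb)-\frac{\ln b}{b-1}\right]-\frac{h(b-1)}{2e}\nonumber\\
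&\ge\frac k2\ln d-\frac d{2e}-O(k\delta\ln d).
\end{align}
Dividing by $k$ and exponentiating proves (\ref{asym}).

\section{The qutrit}

Let $\beta=1$ in the real case and $\beta=2$ in the complex case, so that $k=D-1=2+3\beta$. The six diagonals of an icosahedron and a qutrit SIC saturate (\ref{vx}). They give $\mathcal V_X=\sqrt6\,(4/5)^{5/2}$ and $3(3/4)^4$, respectively. It remains to maximize $\mathcal V_Y$.

\subsection{Reduction to three plane vectors}

The determinant of $U$ is affine in each effect and changes sign under $\hat Y_i\to\hat1-\hat Y_i$. We may thus take $\hat Y_i=|y_i\rangle\langle y_i|$ and $\mathcal V_Y\ne0$. The $\hat Y_i^0$ then form a basis, so some traceless self-adjoint $\hat Z$ satisfies $\Tr\hat Z\hat Y_i=1$ for all $i$.

Work in an eigenbasis of $\hat Z$. The probability vectors $\pi_i=(|\langle a|y_i\rangle|^2)_{a=1}^3$ lie on one straight line. Hence
\be
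\frac1k\sum_i\pi_i\pi_i^T=\mu\mu^T+vv^T,
\ee
with $\sum_a\mu_a=1$ and $\sum_av_a=0$. Below, $(a,b,c)$ is a cyclic permutation of $(1,2,3)$. Define
\be
w_a=(\mu_a,v_a),\quad g_a=w_b\cdot w_c,\quad\Delta=\det(\mathbf1,\mu,v).
\ee
Then $\sum_aw_a=(1,0)$, $g_a\ge0$, and $\Delta=\sum_aw_b\times w_c$.

Split the traceless matrices into the diagonal ones and three off-diagonal subspaces of dimension $\beta$. The corresponding diagonal blocks of $U^TU$ are as follows. The first has determinant $k^2\Delta^2/3$. The block of the pair $bc$ has trace $2kg_a$, so its determinant is at most $(2kg_a/\beta)^\beta$. The determinant of a positive matrix is at most the product of those of its diagonal blocks (Fischer's inequality). Thus
\be
\mathcal V_Y^2\le\frac{k^k}3\left(\frac2\beta\right)^{3\beta}\Phi,\qquad\Phi=\Delta^2(g_1g_2g_3)^\beta.\label{phi}
\ee

We maximize $\Phi$ over all plane vectors with $\sum_aw_a=(1,0)$ and $g_a\ge0$. This set is compact, because $\sum_a|w_a|^2=1-2\sum_ag_a\le1$. At a maximum, $\Delta\ne0$ and all $g_a>0$.

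\subsection{Symmetry of the maximum}

At a maximum the three gradients $\nabla_{w_a}\ln\Phi$ are equal. The function $\Phi$ is invariant under rotations and homogeneous of degree $2k$, so
\be
\nabla_{w_a}\ln\Phi=(2k,0).\label{lag}
\ee
Put $z_a=w_b\times w_c/\Delta$. Then $\sum_az_a=1$ and $\sum_az_aw_a=0$. Up to scale, this is the only linear relation among the $w_a$.

The scalar product of (\ref{lag}) with $w_a$ gives $z_a=1+\beta-k\mu_a$. Inserting this into $\sum_az_aw_a=0$ yields
\be
|\mu|^2=(1+\beta)/k,\qquad\mu\cdot v=0.\label{mu}
\ee
Next we sum (\ref{lag}) over $a$. The area $\Delta$ is translation invariant and drops out, leaving
\be
\sum_a\left[\beta\,(g_b^{-1}+g_c^{-1})-6k\right]w_a=0.
\ee
The brackets must be proportional to $z_a$. Consequently $1/g_a=\alpha_0+\alpha_1\mu_a$ for some constants $\alpha_0,\alpha_1$.

The vector $v$ is orthogonal to $\mathbf1$ and $\mu$, so $v_a=t(\mu_b-\mu_c)$ with $\tau=t^2>0$. Let $\sigma=\sum_a\mu_b\mu_c$. Then $g_a=Q(\mu_a)$, where
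\be
Q(x)=(1-3\tau)x^2-(1-2\tau)x+(1-\tau)\sigma.
\ee

Suppose that the $\mu_a$ are distinct. The polynomial $(\alpha_0+\alpha_1x)Q(x)-1$ vanishes at all three. It therefore equals $\alpha_1(1-3\tau)(x^3-x^2+\sigma x-\mu_1\mu_2\mu_3)$. The coefficients of $x^2$ and $x$ give
\be
\alpha_0(1-3\tau)=\alpha_1\tau,\qquad\alpha_0(1-2\tau)=2\sigma\alpha_1\tau.
\ee
Here $\alpha_0\ne0$, since otherwise $\alpha_1=0$ as well. So $1-2\tau=2\sigma(1-3\tau)$. By (\ref{mu}), $2\sigma=1-(1+\beta)/k$, which gives $\tau=1+\beta$ and $\alpha_1=-k\alpha_0/(1+\beta)$.

It follows that $1/g_a=\alpha_0z_a/(1+\beta)$, so all $z_a$ have the same sign. Together with $g_a>0$ this implies $|\sum_az_aw_a|^2>0$, a contradiction. Two of the $\mu_a$ must therefore coincide.

\subsection{The values}

After relabeling,
\be
\mu=\left(\frac{1-u}2,\frac{1-u}2,u\right),\qquad v=(s,-s,0).
\ee
Then $\Delta^2=(1-3u)^2s^2$, $g_1=g_2=u(1-u)/2$, and $g_3=(1-u)^2/4-s^2$. The optimal $s$ satisfies $s^2=(1-u)^2/[4(1+\beta)]$. Multiplying the square root of (\ref{phi}) by $\mathcal V_X$, we obtain
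\begin{align}
M_5(3)&\le8\,|1-3u|\,u(1-u)^3&&\text{(real)},\nonumber\\
M_8(3)&\le27\,|1-3u|\,u^2(1-u)^5&&\text{(complex)}.
\end{align}
By (\ref{mu}), $u=(5\pm\sqrt{10})/15$ in the real case, and $u=1/6$ or $1/2$ in the complex case. The smaller root gives the larger value in each case, namely (\ref{qutrit}).

These values are attained by the measurements of Ref.~\cite{bb}, which have the form $|y\rangle=\sqrt{1-u}\,|t\rangle+\sqrt u\,|3\rangle$ with $|t\rangle$ in the span of $|1\rangle,|2\rangle$. In the real case $|t\rangle$ runs over the vertices of a regular pentagon. In the complex case it runs over $\pm|t_j\rangle$, $j=1,\dots,4$, where $\langle t_j|t_l\rangle=\pm i/\sqrt3$ for $j\ne l$. These four vectors form a tetrahedron on the Bloch sphere and an orthonormal basis of $\mathbb C^2\cong\mathbb R^4$. In both cases $U^TU$ is block diagonal, its three blocks of size $\beta$ are scalar, and $s$ has the optimal value. Thus (\ref{phi}) is an equality.

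\begin{thebibliography}{99}

\bibitem{gallego} R. Gallego, N. Brunner, C. Hadley, and A. Ac\'in, {\it Device-independent tests of classical and quantum dimensions}, Phys. Rev. Lett. 105, 230501 (2010).

\bibitem{bowles} J. Bowles, M. T. Quintino, and N. Brunner, {\it Certifying the dimension of classical and quantum systems in a prepare-and-measure scenario with independent devices}, Phys. Rev. Lett. 112, 140407 (2014).

\bibitem{bb} J. Batle and A. Bednorz, {\it Optimal classical and quantum real and complex dimension witness}, arXiv:2202.03197.

\bibitem{cross} T. Rybotycki, T. Bia{\l}ecki, J. Batle, J. Tworzyd{\l}o, and A. Bednorz, {\it Cross-platform certification of the qubit space with a minimal number of parameters}, arXiv:2404.06792.

\bibitem{single} J. Batle and A. Bednorz, {\it Null dimension witness based on single measurements}, arXiv:2305.08395.

\bibitem{bh} B. G. Bodmann and J. I. Haas, {\it Maximal orthoplectic fusion frames from mutually unbiased bases and block designs}, arXiv:1607.04546.

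\bibitem{rohling} V. N. Ivanova-Rohling and N. Rohling, {\it Optimal choice of state tomography quorum formed by projection operators}, arXiv:1810.09484.

\bibitem{ibr} V. N. Ivanova-Rohling, G. Burkard, and N. Rohling, {\it Quantum state tomography as a numerical optimization problem}, arXiv:2012.14494.

\bibitem{ktt} F. J. Kir\'aly, L. Theran, and R. Tomioka, {\it The algebraic combinatorial approach for low-rank matrix completion}, J. Mach. Learn. Res. 16, 1391 (2015).

\bibitem{renes} J. M. Renes, R. Blume-Kohout, A. J. Scott, and C. M. Caves, {\it Symmetric informationally complete quantum measurements}, J. Math. Phys. 45, 2171 (2004).

\bibitem{devicente} J. I. de Vicente, {\it A general bound for the dimension of quantum behaviours in the prepare-and-measure scenario}, arXiv:1809.02414.

\bibitem{girard} M. Girard, D. Leung, J. Levick, C.-K. Li, V. Paulsen, Y. T. Poon, and J. Watrous, {\it On the mixed-unitary rank of quantum channels}, Commun. Math. Phys. 394, 919 (2022).

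\bibitem{scott} A. J. Scott and M. Grassl, {\it Symmetric informationally complete positive-operator-valued measures: A new computer study}, J. Math. Phys. 51, 042203 (2010).

\bibitem{fi} K. Fallon and J. W. Iverson, {\it Conference signals: Applications, existence, and constructions}, arXiv:2610.09169.

\bibitem{wootters} W. K. Wootters, {\it A Wigner-function formulation of finite-state quantum mechanics}, Ann. Phys. 176, 1 (1987).

\bibitem{wf} W. K. Wootters and B. D. Fields, {\it Optimal state-determination by mutually unbiased measurements}, Ann. Phys. 191, 363 (1989).

\bibitem{ccks} A. R. Calderbank, P. J. Cameron, W. M. Kantor, and J. J. Seidel, {\it $\mathbb Z_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets}, Proc. London Math. Soc. 75, 436 (1997).

\bibitem{bhp} R. C. Baker, G. Harman, and J. Pintz, {\it The difference between consecutive primes, II}, Proc. London Math. Soc. 83, 532 (2001).

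\bibitem{paley} R. E. A. C. Paley, {\it On orthogonal matrices}, J. Math. Phys. (MIT) 12, 311 (1933).

\bibitem{wb} P. Wocjan and T. Beth, {\it New construction of mutually unbiased bases in square dimensions}, Quantum Inf. Comput. 5, 93 (2005).

\end{thebibliography}
\end{document}
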